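\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[The core of queueing games]{The core of queueing games with an endogenous number of machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the core of the queueing game in which every coalition chooses how many machines to pay for. Atay and Trudeau showed that the core is non-empty when machines are very cheap or very expensive. First, we settle the whole range: the core is non-empty if and only if the cost of a machine lies in one of $n$ explicit intervals, where $n$ is the number of agents, and we describe all core allocations. Outside these intervals we compute the smallest subsidy that restores stability. It is at most $1/16$ of the total cost, and this bound is attained. Next, we turn to problems with an initial queue. On the same intervals, public requeueing games with or without swaps have a non-empty core whatever the initial order. We also answer a question of Atay and Trudeau on public requeueing games without swaps. With one initial machine the core is never empty, whereas with any larger number of initial machines it can be empty.
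\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that several agents each need one job to be processed, that they differ in how much they dislike waiting, and that machines can be rented at a fixed cost. Carriers that share cranes at a port, or firms that share computing servers, are in this position. The group has to decide how many machines to rent, who is served first, and who pays what. The arrangement is stable if no subgroup would rather leave and rent machines of its own. We ask when a stable arrangement exists, both when the queue is formed from scratch (queueing problems) and when an existing queue is reorganized (requeueing problems).

Most of the literature takes the machines as given. \cite{m03} and \cite{chun06} associate cooperative games with the one-machine queueing problem, and \cite{ch08} treat two machines; see \cite{chun16} for a survey. Games with an initial queue go back to \cite{cetal89}. \cite{hetal99} study them on parallel machines, and \cite{metal15} allow agents to step out of the queue and rejoin it further back.

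The model with an endogenous number of machines is due to \cite{at24}, which is the work closest to ours.\footnote{Statement numbers refer to the arXiv version of July 2022, the only version whose full text we have consulted.} Let $w_1\ge\dots\ge w_n$ be the unit waiting costs and let $b$ be the cost of a machine. Their Theorems 1 and 2 show that the core is non-empty if $b\le w_{\lceil n/2\rceil}$ or $b\ge\sum_i(i-1)w_i$, and that it is empty if $b<\sum_i(i-1)w_i$ and a single machine is optimal. The remaining values of $b$ are left undecided. For requeueing with public machines, they obtain a non-empty core when the initial queue serves the agents in decreasing order of waiting costs. They show that this can fail for other initial queues if a coalition may swap places across outsiders, and they ask what happens if it may not.

First, we solve the queueing game for all values of $b$. Put $w_j=0$ for $j>n$. The core is non-empty if and only if either $b\ge\sum_i(i-1)w_i$, or
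\[
w_{m+1}+2w_{2m+1}+3w_{3m+1}+\cdots\;\le\; b\;\le\; w_{m}+2w_{2m}+3w_{3m}+\cdots
\]
for some $m\in\{2,\dots,n\}$ (Theorem \ref{thm:iff}). In the second case, the core consists exactly of the allocations generated by market-clearing prices for the positions in the queue at which a machine breaks even (Theorem \ref{thm:core}). When the core is empty, we give the smallest stabilizing subsidy and show that its worst-case value is exactly $1/16$ of the total cost (Theorem \ref{thm:subsidy}).

Next, we consider requeueing. The condition above guarantees a non-empty core in public requeueing games, with or without swaps, for every initial order. The same holds in private games that do not start with too many machines (Theorem \ref{thm:requeue}). We then answer the question on public games without swaps: the core is non-empty for all waiting costs, machine costs and initial orders if and only if there is one initial machine (Theorem \ref{thm:noswap}). Finally, the public game with side payments and an optimal initial order turns out to be convex (Proposition \ref{prop:convex}).

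Several of our tools are classical. The link between the core and competitive prices is that of \cite{ss71}. Comparing an integer problem with a fractional relaxation is a standard way to study the core; see \cite{gs04} for facility location. The smallest stabilizing subsidy is the cost of stability of \cite{betal09}, and \cite{lqx18} study subsidies in machine scheduling games.

Section \ref{sec:problems} presents queueing problems and a fractional version of them. Section \ref{sec:games} deals with queueing games and Section \ref{sec:requeue} with requeueing games. Section \ref{sec:conc} concludes. The three lemmata of Section \ref{sec:problems} are proved in Appendix \ref{sec:appendix}.

\section{Queueing problems with a fractional number of machines}
\label{sec:problems}

A \emph{queueing problem} is a triple $(N,w,b)$. Here $N=\{1,\dots,n\}$ is the set of agents, $w_1\ge\dots\ge w_n>0$ are their unit waiting costs, and $b\ge0$ is the cost of a machine. We put $w_j=0$ for $j>n$. A machine serves one agent in each of the periods $1,2,\dots$, and agent $i$ bears the cost $\tau_iw_i$ if she is served in period $\tau_i$.

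Let $w^S_j$ be the $j^{th}$ largest waiting cost in the coalition $S$. It is optimal to serve agents in decreasing order of waiting costs \citep{s56}, so the minimal cost of a non-empty coalition is
\[
C(S)=\min_{k\ge1}\Bigl(kb+\sum_{j=1}^{|S|}\Bigl\lceil\frac jk\Bigr\rceil w^S_j\Bigr),
\]
and $C(\emptyset)=0$. We write $c(S)=b+\sum_j jw_j^S$ for the cost with one machine. Thus $C(S)\le c(S)$, also for $S=\emptyset$.

We extend the cost of the grand coalition to any real number $x\ge1$ of machines by
\[
F(x)=bx+\int_0^n\Bigl\lceil\frac sx\Bigr\rceil w_{\lceil s\rceil}\,ds .
\]
For an integer $k$, $F(k)$ is the cost of $N$ with $k$ machines. Hence $C(N)$ is the minimum of $F$ over the positive integers. We denote by $F^*$ the minimum of $F$ over all real $x\ge1$. As $F$ is non-decreasing for $x\ge n$, both minima are attained in $[1,n]$.

Write $u^+=\max\{u,0\}$ and $\delta_h=w_h-w_{h+1}\ge0$, and let
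\[
W(u)=\int_u^\infty w_{\lceil s\rceil}\,ds=\sum_{h=1}^n\delta_h(h-u)^+,\qquad G_h(x)=\sum_{t\ge0}(h-tx)^+ .
\]
Since $\lceil s/x\rceil$ is the number of integers $t\ge0$ with $tx<s$, we have
\begin{equation}\label{eq:F}
F(x)=bx+\sum_{t\ge0}W(tx)=bx+\sum_{h=1}^n\delta_hG_h(x).
\end{equation}
Define
\[
L(x)=\sum_{t=1}^n t\,w_{\lfloor tx\rfloor+1},\qquad U(x)=\sum_{t=1}^n t\,w_{\lceil tx\rceil},
\]
and consider the intervals
\[
I_1=[L(1),\infty),\qquad I_m=[L(m),U(m)]\quad\text{for }m=2,\dots,n .
\]

\begin{lemma}\label{lem:min}
The function $F$ is convex. A point $x\in[1,n]$ minimizes $F$ if and only if $L(x)\le b$ and either $x=1$ or $b\le U(x)$. In particular, $m\in\{1,\dots,n\}$ minimizes $F$ if and only if $b\in I_m$.
\end{lemma}

The next two lemmata help us return to integers; they are needed only for Theorems \ref{thm:subsidy} and \ref{thm:noswap}. Let $\bar G_h$ agree with $G_h$ at the positive integers and be affine between consecutive integers. Averaging $F$ over the two integers around $z$ gives
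\begin{equation}\label{eq:round}
C(N)\le bz+\sum_{h=1}^n\delta_h\bar G_h(z)\qquad\text{for all real }z\ge1 .
\end{equation}
Given positive integers $h$ and $m$, put
\begin{equation}\label{eq:J}
\begin{gathered}
a=\Bigl\lfloor\frac h{m+1}\Bigr\rfloor,\qquad J=\{t\in\mathbb N: mt<h<(m+1)t\},\\
\beta_t=(h-mt)^+-(h-(m+1)t)^+ .
\end{gathered}
\end{equation}
Then $\beta_t=t$ for $0\le t\le a$, $\beta_t=h-mt\in(0,t)$ for $t\in J$, and $\beta_t=0$ for the remaining $t$, which satisfy $mt\ge h$. The $\beta_t$ add up to $G_h(m)-G_h(m+1)$.

\begin{lemma}\label{lem:J}
If $m\ge2$, then
\begin{enumerate}[(i)]
\item $2|J|\le a+1$;
\item $\sum_{t\in J}t\le G_h(m)-G_h(m+1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rho}
Let $\rho=16/15$. Then $\bar G_h(\rho x)\le\rho\,G_h(x)$ for all integers $h\ge1$ and all real $x\ge1$.
\end{lemma}

\section{Queueing games with an endogenous number of machines}
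\label{sec:games}

The \emph{queueing game} associated with $(N,w,b)$ is the cost game $(N,C)$. For $y\in\mathbb R^N$, write $y(S)=\sum_{i\in S}y_i$. We call $y$ \emph{coalitionally rational} if $y(S)\le C(S)$ for all $S\subseteq N$. The \emph{core}, $Core(C)$, is the set of coalitionally rational vectors with $y(N)=C(N)$.

\subsection{On the non-emptiness of the core}

We build allocations from prices. Let $q=(q_1,\dots,q_n)\ge0$, where $q_t$ is the premium for being served in period $t$ rather than in period $t+1$. Define
\[
p(\tau)=\sum_{t\ge\tau}q_t,\qquad \kappa(q)=\sum_{t=1}^n tq_t,\qquad y^q_i=w_i+\sum_{t=1}^n\min\{w_i,q_t\}.
\]
Thus $p(\tau)$ is the price of a position in period $\tau$, and $\kappa(q)=\sum_{\tau\ge1} p(\tau)$ is the revenue of a full machine. The prices that clear the market with $x$ machines form the box
\[
Q(x)=\bigl\{q\in\mathbb R^n: w_{\lfloor tx\rfloor+1}\le q_t\le w_{\lceil tx\rceil}\text{ for }t=1,\dots,n\bigr\}.
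\]

\begin{lemma}\label{lem:prices}
Let $q\ge 0$.
\begin{enumerate}[(i)]
\item $y_i^q\le\tau w_i+p(\tau)$ for all $i\in N$ and all integers $\tau\ge1$.
\item If $e\in\mathbb R^N_+$ and $\kappa(q)+e(N)\le b$, then $y^q+e$ is coalitionally rational.
\item If $q\in Q(x)$, then $y^q(N)=F(x)-x(b-\kappa(q))$.
\item For every minimizer $x\in[1,n]$ of $F$ there is $q\in Q(x)$ with $\kappa(q)\le b$, and with equality unless $x=1$. For this $q$, $y^q(N)+b-\kappa(q)=F^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Bound $\min\{w_i,q_t\}$ by $w_i$ for $t<\tau$ and by $q_t$ for $t\ge\tau$.

(ii) Let $S\ne\emptyset$ optimally use $k$ machines and serve $i$ in period $\tau_i$. At most $k$ members are served in each period, so $\sum_{i\in S}p(\tau_i)\le k\kappa(q)$. By (i),
\[
y^q(S)+e(S)\le\sum_{i\in S}\tau_iw_i+k\kappa(q)+e(N)\le\sum_{i\in S}\tau_iw_i+kb=C(S).
\]

(iii) We have $w_{\lceil s\rceil}\ge q_t$ for $0<s\le tx$, and $w_{\lceil s\rceil}\le q_t$ for $s>tx$. Hence
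\[
\sum_{i\in N}\min\{w_i,q_t\}=\int_0^\infty\min\{w_{\lceil s\rceil},q_t\}\,ds=txq_t+W(tx).
\]
Sum over $t$, add $\sum_iw_i=W(0)$, and use \eqref{eq:F}.

(iv) The function $\kappa$ maps $Q(x)$ onto $[L(x),U(x)]$. Apply Lemma \ref{lem:min} and (iii).
\end{proof}

\begin{proposition}\label{prop:share}
The maximum of $y(N)$ over all coalitionally rational vectors $y$ is $F^*$.
\end{proposition}

\begin{proof}
Take $q$ as in Lemma \ref{lem:prices}(iv) and add $(b-\kappa(q))/n$ to each coordinate of $y^q$. The resulting vector has total $F^*$, and it is coalitionally rational by Lemma \ref{lem:prices}(ii).

Conversely, let $y$ be coalitionally rational and let $x\in[1,n]$. We select coalitions by systematic sampling \citep{madow49}. For $u\in(0,x]$, let
\[
S_u=\{\lceil u+tx\rceil: t=0,1,\dots\text{ and }u+tx\le n\}.
\]
Since $x\ge1$, different values of $t$ give different agents, and $\lceil u+tx\rceil$ is the $(t+1)^{th}$ member of $S_u$. The inequality $y(S_u)\le c(S_u)$ therefore reads
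\[
\sum_{t:\,u+tx\le n}y_{\lceil u+tx\rceil}\le b+\sum_{t:\,u+tx\le n}(t+1)w_{\lceil u+tx\rceil}.
\]
Every $s\in(0,n]$ can be written in exactly one way as $u+tx$, and then $t+1=\lceil s/x\rceil$. Integrating over $u\in(0,x]$ gives $y(N)\le F(x)$.
\end{proof}

So the core is non-empty exactly when the grand coalition would gain nothing from being able to rent a fraction of a machine. This yields our main result.

\begin{theorem}\label{thm:iff}
Let $(N,w,b)$ be a queueing problem and $(N,C)$ the associated game. Then $Core(C)\neq\emptyset$ if and only if $b\in I_1\cup\dots\cup I_n$. That is, the core is non-empty if and only if $b\ge\sum_{i}(i-1)w_i$ or, for some $m\in\{2,\dots,n\}$,
\[
\sum_{t\ge1}t\,w_{tm+1}\le b\le\sum_{t\ge1}t\,w_{tm}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:share}, the core is non-empty if and only if $F^*=C(N)$. This means that some $m\in\{1,\dots,n\}$ minimizes $F$, which by Lemma \ref{lem:min} means that $b\in I_m$.
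\end{proof}

We can now count how often the core switches between empty and non-empty.

\begin{corollary}\label{cor:gaps}
The core is empty if and only if $U(m+1)<b<L(m)$ for some $m\in\{1,\dots,n-1\}$. If the waiting costs are distinct, these values of $b$ form exactly $\lfloor(n-1)/2\rfloor$ disjoint open intervals.
\end{corollary}

\begin{proof}
We have $L(n)=0$, $L(m)\le U(m)$, and
\[
L(m)-U(m+1)=\sum_{t\ge2}t\,(w_{tm+1}-w_{tm+t})\ge0 .
\]
So $I_n,\dots,I_1$ follow one another from left to right, starting at $0$. With distinct waiting costs, the last sum is positive if and only if $2m+1\le n$.
\end{proof}

\subsection{On the structure of the core}

We next describe the core whenever it is non-empty. Part (ii) below is a simpler form of Theorem 2(i) of \cite{at24}.

\begin{theorem}\label{thm:core}
Let $(N,w,b)$ be a queueing problem and $(N,C)$ the associated game.
\begin{enumerate}[(i)]
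\item If $b\in I_m$ with $m\ge2$, then $Core(C)$ is the set of vectors $y$ given by
\[
y_i=w_i+\sum_{t=1}^n\min\{w_i,q_t\},
\]
where $w_{tm+1}\le q_t\le w_{tm}$ for all $t$ and $\sum_t tq_t=b$.
\item If $b\in I_1$, then $Core(C)$ is the simplex of vectors $y$ with $y(N)=C(N)$ and $y_i\ge iw_i+\sum_{j>i}w_j$ for all $i\in N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:min}, $C(N)=F(m)$. The vectors described belong to the core by Lemma \ref{lem:prices}(ii) and (iii).

Conversely, let $y\in Core(C)$ and $K=\lfloor n/m\rfloor+1$. Add dummy agents $n+1,\dots,Km$ with $w_i=y_i=0$. There is at least one of them. They change neither $y(T)$ nor $c(T)$, so $y(T)\le c(T)$ for all $T\subseteq\{1,\dots,Km\}$. For $t=1,\dots,K$, call $\{(t-1)m+1,\dots,tm\}$ \emph{row} $t$. A \emph{line} is a coalition with exactly one agent in each row.

Every line belongs to a partition of $\{1,\dots,Km\}$ into $m$ lines. Over such a partition, both $y(T)$ and $c(T)$ add up to $F(m)$. Hence $y(T)=c(T)$ for every line $T$. Comparing lines that differ in one agent shows that $y_i-tw_i$ takes a constant value $p_t$ on row $t$. Moreover $\sum_tp_t=b$, and $p_K=0$ because row $K$ contains a dummy. Put $q_t=p_t-p_{t+1}$ for $t<K$ and $q_t=0$ for $t\ge K$. Then $\sum_t tq_t=b$.

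Fix $t<K$, and let $T$ contain one agent from each row other than $t$ and $t+1$. Since $m\ge2$, agents $tm-1$ and $tm$ are both in row $t$, and agents $tm+1$ and $tm+2$ are both in row $t+1$. Let $T'=T\cup\{tm-1,tm\}$ and $T''=T\cup\{tm+1,tm+2\}$. On one machine, $T'$ serves agent $tm$ in period $t+1$, and $T''$ serves agent $tm+1$ in period $t$. All other members are served in the period given by their row. Therefore
\[
0\le c(T')-y(T')=w_{tm}-q_t,\qquad 0\le c(T'')-y(T'')=q_t-w_{tm+1}.
\]
For $t\ge K$ we have $tm>n$, so $q_t=0$ satisfies the same bounds. Thus $q\in Q(m)$.

Finally, let $i$ be in row $t$. Then $q_s\ge w_i$ for $s<t$ and $q_s\le w_i$ for $s\ge t$. Hence $y_i^q=tw_i+p_t=y_i$.

(ii) Here $C(N)=c(N)$. Take $q_t=w_{t+1}$, so that $q\in Q(1)$, $\kappa(q)=L(1)$, and
\[
y_i^q=iw_i+\sum_{j>i}w_j=c(N)-c(N\setminus\{i\}).
\]
Any core allocation satisfies $y_i=c(N)-y(N\setminus\{i\})\ge y^q_i$. Conversely, let $y=y^q+e$ with $e\ge0$ and $y(N)=C(N)$. Then $e(N)=b-\kappa(q)$ by Lemma \ref{lem:prices}(iii), so $y\in Core(C)$ by Lemma \ref{lem:prices}(ii).
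\end{proof}

If $m\ge2$ and $m>n/2$, then $I_m=[w_{m+1},w_m]$ and the only choice is $q=(b,0,\dots,0)$. This gives the allocation $y_i=\min\{b+w_i,2w_i\}$ of Theorem 1 of \cite{at24}.

\begin{example}\label{ex:four}
Let $w=(20,15,10,5)$, as in Example 1 of \cite{at24}. Then
\[
I_4=[0,5],\qquad I_3=[5,10],\qquad I_2=[10,25],\qquad I_1=[50,\infty),
\]
so the core is empty exactly when $25<b<50$. For $b\in I_2$, it consists of the vectors
\[
(20+q_1+q_2,\;15+q_1+q_2,\;20+q_2,\;10+q_2)
\]
with $10\le q_1\le15$, $0\le q_2\le5$ and $q_1+2q_2=b$. For instance, $(34,29,23,13)$ is in the core when $b=17$. This corrects the statement in that example that the core is empty for $15<b<20$.
\end{example}

\subsection{On the cost of stability}

Let $\omega$ be the smallest subsidy for which $C(N)-\omega$ can be shared in a coalitionally rational way.

\begin{theorem}\label{thm:subsidy}
For every queueing problem, $\omega=C(N)-F^*\le C(N)/16$. Equality holds for $w=(1,1,1)$ and $b=2$.
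\end{theorem}

\begin{proof}
The formula for $\omega$ is Proposition \ref{prop:share}. Let $x$ minimize $F$ and let $\rho=16/15$. By \eqref{eq:round}, Lemma \ref{lem:rho} and \eqref{eq:F},
\[
C(N)\le b\rho x+\sum_h\delta_h\bar G_h(\rho x)\le\rho F(x)=\rho F^* .
\]
Hence $\omega\le C(N)/16$. For $w=(1,1,1)$ and $b=2$ we have $F(1)=F(2)=8$, $F(3)=9$ and $F(3/2)=15/2$. So $C(N)=8$ and $\omega\ge1/2$.
\end{proof}

\section{Requeueing games with an endogenous number of machines}
\label{sec:requeue}

We recall the games of \cite{at24}. A \emph{requeueing problem} $(N,m_0,\sigma_0,w,b)$ starts with $m_0\le n$ machines and a schedule $\sigma_0$ that serves agent $i$ in period $\tau_i^0$. In all schedules, a machine does not idle before its last job. The initial schedule is semi-active, so that $\min\{n,m_0t\}$ agents are served in the first $t$ periods, but the order of the agents is arbitrary.

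A coalition $S$ may \emph{rearrange} a schedule, provided that every outsider stays on her machine. \emph{With swaps}, no outsider may be served later. \emph{Without swaps}, no outsider may get a new predecessor on her machine, which is more restrictive. The coalition may also buy machines at cost $b$ each. It may sell a machine if all its users belong to $S$, in which case these users move to the remaining machines. There are two regimes.
\begin{itemize}
\item In a \emph{private} game, new machines are reserved for $S$, and $S$ receives $b$ for each machine that it sells.
\item In a \emph{public} game, $S$ receives $|S|b/n$ for each machine that it sells. If it increases the number of machines to $k$, all agents are listed by period, with ties broken by machine index, and are dealt in turn to the $k$ machines. So the $j^{th}$ agent on the list is served in period $\lceil j/k\rceil$. The coalition may rearrange the schedule both before and after this step.
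\end{itemize}
In each of the four games, $V(S)$ is the largest saving $\sum_{i\in S}w_i(\tau_i^0-\tau_i)$ that $S$ can obtain, plus its receipts and minus its purchases. In particular, $V\ge0$ and
\begin{equation}\label{eq:VN}
V(N)=\sum_{i\in N}w_i\tau_i^0+m_0b-C(N).
\end{equation}
The core is the set of payoff vectors $v$ with $v(N)=V(N)$ and $v(S)\ge V(S)$ for all $S$.

\subsection{Private and public requeueing games}

In all four games, no outsider ends up being served later than in $\sigma_0$. This is enough to carry over the prices of Section \ref{sec:games}.

\begin{theorem}\label{thm:requeue}
Let $(N,m_0,\sigma_0,w,b)$ be a requeueing problem, and let $x\in[1,n]$ minimize $F$. Let $V$ be a public game or, if $m_0\le x$, a private game, with or without swaps. Then there is a vector $v$ such that
\[
v(N)=V(N)+\omega\qquad\text{and}\qquad v(S)\ge V(S)\ \text{ for all }S\subseteq N.
\]
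In particular, if $b\in I_m$, then both public games have a non-empty core, and so do both private games when $m_0\le m$.
\end{theorem}

\begin{proof}
Take $q$ as in Lemma \ref{lem:prices}(iv) and write $\kappa=\kappa(q)$. Each agent receives the price of her initial position and an equal share of a residual $R\ge0$:
\[
v_i=w_i\tau_i^0+p(\tau_i^0)-y_i^q+\frac Rn,\qquad R=\sum_{t=1}^nq_t(m_0t-n)^++(b-\kappa)(m_0-1).
\]
Since $\sum_ip(\tau^0_i)=\sum_tq_t\min\{n,m_0t\}$, we have $\sum_ip(\tau_i^0)+R=m_0b-(b-\kappa)$. Thus $v(N)=\sum_iw_i\tau_i^0+m_0b-F^*$, which is $V(N)+\omega$ by \eqref{eq:VN}.

Suppose that $S$ ends with $k$ machines and that $i\in S$ is served in period $\tau_i$. Let $D_t$ be the change in the number of members of $S$ served in the first $t$ periods, and let $D=\sum_tq_tD_t$. By Lemma \ref{lem:prices}(i),
\begin{equation}\label{eq:sav}
\sum_{i\in S}w_i(\tau_i^0-\tau_i)\le v(S)-\frac{|S|}nR+D .
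\end{equation}
As no outsider is delayed, $D_t\le\min\{n,kt\}-\min\{n,m_0t\}$.

If $k\ge m_0$, then $D_t\le(k-m_0)t$, so $D\le(k-m_0)b$. By \eqref{eq:sav}, the saving net of purchases is at most $v(S)$.

If $k<m_0$, then $D_t\le0$ and $D_t\le(m_0t-n)^+-(m_0-k)t$. Using $m_0-k\le m_0-1$, we obtain
\[
D\le\min\{0,\,R-(m_0-k)b\}\le\frac{|S|}n\bigl(R-(m_0-k)b\bigr).
\]
Together with \eqref{eq:sav}, this settles the public games. In the private games, $m_0\le x$ implies $R=0$. Indeed, $q_t=0$ whenever $tx>n$, and $\kappa<b$ forces $x=m_0=1$. Then $D\le-(m_0-k)b$, and \eqref{eq:sav} again gives the claim.

Finally, if $b\in I_m$, we may take $x=m$, and $\omega=0$.
\end{proof}

Theorem 3 of \cite{at24} is the case of private games with $b\le w_n$, that is, $m=n$. The restriction $m_0\le m$ cannot be dropped for private games. If $n=m_0=2$, $w=(1,1)$ and $b=2\in I_1$, each agent can sell her machine and queue behind the other, so $V(\{1\})=V(\{2\})=V(N)=1$.

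\subsection{Public requeueing games without swaps}

We now allow $b$ to lie anywhere. Let $\hat V_{ns}$ denote the public game without swaps. The concluding section of \cite{at24} asks whether its core can be empty when the initial order is not optimal. The answer depends on the initial number of machines.

We use the theorem of \cite{b63} and \cite{s67}. It states that a game $V$ has a non-empty core if and only if $\sum_S\lambda_SV(S)\le V(N)$ for all \emph{balanced weights}, that is, all $\lambda_S\ge0$ ($\emptyset\ne S\subseteq N$) with $\sum_{S\ni i}\lambda_S=1$ for every $i\in N$.

\begin{theorem}\label{thm:noswap}
\mbox{}
\begin{enumerate}[(i)]
\item If $m_0=1$, then $Core(\hat V_{ns})\ne\emptyset$ for all $N$, $\sigma_0$, $w$ and $b$.
\item For every $m_0\ge2$ there is a requeueing problem with $Core(\hat V_{ns})=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is shown in Examples \ref{ex:two} and \ref{ex:three} below. For (i), note that if a coalition ends with $k$ machines, then for every outsider $j$:
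\begin{enumerate}
\item[(P1)] $j$ is served in period $\lceil\tau_j^0/k\rceil$ at the latest;
\item[(P2)] every agent ahead of $j$ on her machine was ahead of $j$ in $\sigma_0$.
\end{enumerate}
Indeed, each rearrangement can only shrink the set of predecessors of $j$, and dealing the agents to the machines respects their order.

Fix balanced weights $\lambda$. For each $S$, fix an optimal plan, which uses $k_S$ machines and serves $i\in S$ in period $\tau_i^S$. Put
\[
X=\sum_S\lambda_S(k_S-1),\qquad A_h=\sum_S\lambda_S\sum_{i\in S,\ i\le h}\tau_i^S .
\]
Since $w_i=\sum_{h\ge i}\delta_h$,
\[
\sum_S\lambda_S\hat V_{ns}(S)=\sum_{i\in N}w_i\tau_i^0-bX-\sum_{h=1}^n\delta_hA_h .
\]
By \eqref{eq:VN}, and by \eqref{eq:round} with $z=1+X$, it suffices to prove that
\begin{equation}\label{eq:goal}
A_h\ge\bar G_h(1+X)\qquad\text{for }h=1,\dots,n .
\end{equation}

Fix $h$ and let $H=\{1,\dots,h\}$. Let $\nu_t(S)$ be the number of agents of $S\cap H$ served in the first $t$ periods under the plan of $S$, and let $\nu_t=\sum_S\lambda_S\nu_t(S)$. Then $\nu_0=0$, $\nu_t\le h$, and $A_h=\sum_{t\ge0}(h-\nu_t)$. Define
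\[
\Lambda_k=\sum_{S:\,k_S\ge k}\lambda_S,\qquad \bar\Lambda_k=\min\{1,\Lambda_k\},\qquad \xi=\sum_{k\ge1}\bar\Lambda_k,\qquad E=\sum_{k\ge2}(\Lambda_k-\bar\Lambda_k).
\]
As $\bar\Lambda_1=1$ and $X=\sum_{k\ge2}\Lambda_k$, we have $1+X=\xi+E$. We bound $\nu_t$ in two ways and then combine the bounds.

\medskip
\noindent\emph{Step 1: $\nu_t\le t\xi$ for all $t\ge1$.} Let $P_S=\{j:\tau_j^0\le k_St\}$. We claim that $\nu_t(S)\le|S\cap P_S|$. This is clear if $P_S=N$. Otherwise $|P_S|=k_St$, which is the number of positions in the first $t$ periods, and by (P1) the outsiders in $P_S$ occupy $|P_S\setminus S|$ of these positions. This proves the claim.

Agent $j$ lies in $P_S$ if and only if $k_S\ge\lceil\tau_j^0/t\rceil$. So the total weight of the coalitions $S$ with $j\in S\cap P_S$ is at most $\bar\Lambda_{\lceil\tau_j^0/t\rceil}$. Each value of $\lceil\tau_j^0/t\rceil$ occurs for at most $t$ agents, and summing over $j$ gives $\nu_t\le t\xi$.

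\medskip
\noindent\emph{Step 2.} For $1\le t\le h$, let $H_t$ consist of the $t$ agents of $H$ who come first in $\sigma_0$. We claim that
\begin{equation}\label{eq:block}
\nu_t(S)\le|S\cap H_t|+\min\{(k_S-1)t,\ h-t\}.
\end{equation}
The bound with $h-t$ holds because $|H\setminus H_t|=h-t$. For the other bound, suppose first that all outsiders in $H_t$ are served in the first $t$ periods. Then
\[
\nu_t(S)\le k_St-|H_t\setminus S|=|S\cap H_t|+(k_S-1)t .
\]
Otherwise some outsider $j\in H_t$ is served after period $t$. By (P2), every agent of $S\cap H$ served on the machine of $j$ in the first $t$ periods belongs to $H_t$. The other machines serve at most $(k_S-1)t$ agents in these periods. This proves \eqref{eq:block}.

\medskip
\noindent\emph{Step 3.} Let $m=\lfloor1+X\rfloor$, take $a$, $J$ and $\beta_t$ from \eqref{eq:J}, and put $\beta=G_h(m)-G_h(m+1)$. For $0\le t\le a$ we have $\beta_t=t$, so Step 1 gives
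\begin{equation}\label{eq:early}
h-\nu_t\ge(h-mt)-\beta_t(\xi-m).
\end{equation}
Now let $t\in J$. The minimum in \eqref{eq:block} equals $(k_S-1)t$ if $k_S\le m$, and it equals $(m-1)t+\beta_t$ if $k_S>m$. Multiplying \eqref{eq:block} by $\lambda_S$ and summing yields
\[
\nu_t\le t+t\sum_{k=2}^m\Lambda_k+\beta_t\Lambda_{m+1}.
\]
Put $\gamma_t=t$ if $m\ge2$, and $\gamma_t=\beta_t$ if $m=1$. Since $\beta_t\le t$, replacing each $\Lambda_k$ by $\bar\Lambda_k$ lowers the right-hand side by at most $\gamma_tE$. Using $\beta_t\le t$ once more,
\begin{align*}
\nu_t&\le mt-t\sum_{k=1}^m(1-\bar\Lambda_k)+\beta_t\bar\Lambda_{m+1}+\gamma_tE\\
&\le mt+\beta_t\Bigl(\sum_{k=1}^{m+1}\bar\Lambda_k-m\Bigr)+\gamma_tE\;\le\; mt+\beta_t(\xi-m)+\gamma_tE .
\end{align*}
So \eqref{eq:early} holds for $t\in J$ once we subtract $\gamma_tE$ from its right-hand side. For all remaining $t$ we have $(h-mt)^+=\beta_t=0$, and we use $h-\nu_t\ge0$. Summing over $t$,
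\[
A_h\ge G_h(m)-\beta(\xi-m)-E\sum_{t\in J}\gamma_t .
\]
Finally, $\sum_{t\in J}\gamma_t\le\beta$. This is immediate if $m=1$, and it is Lemma \ref{lem:J}(ii) if $m\ge2$. Therefore
\[
A_h\ge G_h(m)-\beta(\xi+E-m)=G_h(m)-\beta(1+X-m)=\bar G_h(1+X),
\]
which is \eqref{eq:goal}.
\end{proof}

In the next two examples, agents are numbered by their place in the initial queue and not by waiting cost. Since $\hat V_{ns}\ge0$, core payoffs are non-negative.

\begin{example}\label{ex:two}
Let $m_0=2$, $n=7$ and $b=10$. Agents 4 and 6 have waiting cost 1, and all others have waiting cost 4. The initial schedule is
\begin{center}
\begin{tabular}{c|c|c|c|c|}
\cline{2-5}
machine 1 & 1 & 3 & 5 & 7\\ \cline{2-5}
machine 2 & 2 & 4 & 6 & \\ \cline{2-5}
\end{tabular}
\end{center}
with total waiting cost 49. We have $F(2)=F(3)=63$, so $C(N)=63$ by convexity, and $\hat V_{ns}(N)=49+20-63=6$.

Coalition $\{4,6,7\}$ can change the queue on machine 2 to $(2,7,4,6)$, which saves $8-2=6$. Coalition $\{4,5,6\}$ can change it to $(2,5,4,6)$, which saves $4-2=2$.

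If a third machine is bought, the queues become $(1,4,7)$, $(2,5)$ and $(3,6)$. Coalition $\{3,5,6,7\}$ can buy it and then exchange agents 6 and 7, for a net saving of $16-10=6$. Coalition $\{3,4,5,7\}$ can buy it and then exchange agents 4 and 7, for a net saving of $16-1-10=5$.

None of these rearrangements gives an outsider a new predecessor. Every agent is in at most three of the four coalitions, and $6+2+6+5=19>3\cdot 6$. Hence the core is empty.
\end{example}

\begin{example}\label{ex:three}
Let $m_0=m\ge3$, $n=2m+2$ and $b=7$. Agent $2m$ has waiting cost 1, and all others have waiting cost 3. Initially the agents are dealt in turn to the $m$ machines, for a total waiting cost of $9m+14$. We have $F(m)=F(m+1)=16m+12$, so $\hat V_{ns}(N)=2$.

Agent $2m$ is last on machine $m$, in period 2. Agents $2m+1$ and $2m+2$ are last on machines 1 and 2, in period 3. By exchanging places, each of the coalitions $\{2m,2m+1\}$ and $\{2m,2m+2\}$ saves $3-1=2$. If $\{m+1,2m+1,2m+2\}$ buys one machine, each of its members gains one period, for a net saving of $9-7=2$. Every agent is in at most two of these three coalitions, and $6>2\cdot2$. Hence the core is empty.
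\end{example}

\subsection{Public requeueing games with side payments}

Suppose finally that $\sigma_0$ lists the agents in the optimal order $1,\dots,n$, and that a coalition may delay outsiders if it compensates them. The resulting game, as computed in the proof of Theorem 5 of \cite{at24}, is $\hat V_{sp}(S)=\max_{1\le k\le n}f(S,k)$, where
\[
f(S,k)=\begin{cases}
\displaystyle\sum_{i\in S}\Bigl(\Bigl\lceil\frac i{m_0}\Bigr\rceil-\Bigl\lceil\frac ik\Bigr\rceil\Bigr)w_i-(k-m_0)b&\text{if }k\ge m_0,\\[3ex]
\displaystyle\frac{|S|}n(m_0-k)b-\sum_{i\in N}\Bigl(\Bigl\lceil\frac ik\Bigr\rceil-\Bigl\lceil\frac i{m_0}\Bigr\rceil\Bigr)w_i&\text{if }k\le m_0.
\end{cases}
\]
That theorem exhibits a core allocation. Contrary to a concluding remark in the same paper, the game is always convex. The argument is that of \cite{t78}.

\begin{proposition}\label{prop:convex}
For all $S,T\subseteq N$,
\[
\hat V_{sp}(S)+\hat V_{sp}(T)\le\hat V_{sp}(S\cup T)+\hat V_{sp}(S\cap T).
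\]
\end{proposition}

\begin{proof}
We have $f(S,k)\le f(N,k)=F(m_0)-F(k)$ and $f(S,m_0)=0$. Since $F$ is convex, $F(k)\ge F(m_0)$ holds for all $k\le m_0$ or for all $k\ge m_0$. So the maximum can be restricted to the same side of $m_0$ for all coalitions. On that side, $f(S,k)=\sum_{i\in S}\alpha_i(k)-d(k)$, where each $\alpha_i$ is non-decreasing in $|k-m_0|$. Let $k$ and $l$ be optimal for $S$ and $T$, say with $|k-m_0|\le|l-m_0|$. Then
\[
f(S\cup T,l)+f(S\cap T,k)-f(S,k)-f(T,l)=\sum_{i\in S\setminus T}\bigl(\alpha_i(l)-\alpha_i(k)\bigr)\ge0 .\qedhere
\]
\end{proof}

By \cite{s71}, the core of a convex game is the convex hull of its marginal vectors. In particular, the Shapley value of $\hat V_{sp}$ is stable.

\section{Concluding remarks}
\label{sec:conc}

We have determined, for all waiting costs and all machine costs, whether the queueing game has a stable allocation, what these allocations are, and how large a subsidy is needed when there is none. The only obstacle to stability is that machines come in whole numbers.

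The results of Section \ref{sec:games} also cover agents with a common waiting cost of 1 and different processing times $w_i$. There, a coalition $T$ on one machine serves its shortest jobs first and again pays $c(T)$. In both models $C(S)$ is the least sum of $c(T)$ over the partitions of $S$, so the two games coincide.\footnote{We recall unpublished work by L.~Liu and coauthors that studies, by algorithmic means, how the subsidy in this second model varies with the setup cost of a machine. We have not been able to consult it.} We do not treat the case in which both waiting costs and processing times differ.

For requeueing games, Theorem \ref{thm:requeue} gives a sufficient condition that does not depend on the initial order. It is not necessary, as Theorem \ref{thm:noswap}(i) shows. We have not found an explicit necessary and sufficient condition for an arbitrary given initial schedule. It would also be of interest to have a closed formula for a core allocation in Theorem \ref{thm:noswap}(i).

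\appendix
\section{}
\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:min}]
The function $W$ is convex. Its right derivative at $u$ is $-w_{\lfloor u\rfloor+1}$ and its left derivative is $-w_{\lceil u\rceil}$. By \eqref{eq:F}, $F$ is convex, with right derivative $b-L(x)$ and, for $x>1$, left derivative $b-U(x)$. The stated conditions are the first-order conditions for a minimum on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:J}]
Both claims are clear if $J=\emptyset$. Otherwise $J=\{a+1,\dots,a+r\}$ with $r\ge1$, and
\[
m(a+r)\le h-1,\qquad h\le(m+1)a+m .
\]

(i) These inequalities give $m(r-1)\le a-1$. Since $m\ge2$, it follows that $2r\le a+1$.

(ii) We have $G_h(m)-G_h(m+1)=\frac{a(a+1)}2+\sum_{t\in J}(h-mt)$. So we must show that $\sum_{t\in J}((m+1)t-h)\le\frac{a(a+1)}2$. For $t=a+r-j$ with $0\le j<r$,
\[
(m+1)t-h\le a+r-1-(m+1)j\le a+r-1-3j .
\]
Summing over $j$ gives at most
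\[
ra-\frac{r(r-1)}2=\sum_{j=0}^{r-1}(a-j)\le\frac{a(a+1)}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rho}]
Let $z=\rho x$, so that $\rho G_h(x)=\sum_{t\ge0}(\rho h-tz)^+$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $z<2$.} For $h=1$ the claim holds because $\bar G_1=G_1=1$ on $[1,\infty)$. Let $h\ge2$, and put $\varepsilon=1$ if $h$ is odd and $\varepsilon=0$ otherwise. From $G_h(1)=\frac{h^2}2+\frac h2$ and $G_h(2)=\frac{h^2}4+\frac h2+\frac\varepsilon4$ we get
\[
\bar G_h(z)=\frac{(3-z)h^2}4+\frac h2+\frac{\varepsilon(z-1)}4 .
\]
The trapezoid rule overestimates the integral of the convex function $t\mapsto(\rho h-tz)^+$, so $\rho G_h(x)\ge\frac{\rho^2h^2}{2z}+\frac{\rho h}2$. Hence
\[
\rho G_h(x)-\bar G_h(z)\ge h^2\Bigl(\frac{\rho^2}{2z}-\frac{3-z}4\Bigr)+\frac h{30}-\frac{\varepsilon(z-1)}4 .
\]
The coefficient of $h^2$ is positive, because $z(3-z)\le9/4<2\rho^2$. So the right-hand side is positive for even $h$. Among odd $h\ge3$ it is smallest at $h=3$, where it equals $\frac2z\bigl(z-\frac85\bigr)^2\ge0$.

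\medskip
\noindent\emph{Case 2: $z=m+\theta$ with $m\ge2$ an integer and $0\le\theta<1$.} Take $a$, $J$ and $\beta_t$ from \eqref{eq:J}. For $t\notin J$, the function $u\mapsto(h-tu)^+$ is affine on $[m,m+1]$. Therefore
\[
\bar G_h(z)-G_h(z)=\sum_{t\in J}\bigl((1-\theta)\beta_t-(\beta_t-\theta t)^+\bigr)\le\sum_{t\in J}\theta(1-\theta)t\le\frac{(a+1)h}{16}.
\]
The first inequality holds because each term, as a function of $\beta_t$, is largest at $\beta_t=\theta t$. The second uses $\theta(1-\theta)\le1/4$, the bound $t<h/2$ for $t\in J$, and Lemma \ref{lem:J}(i). On the other hand, $tz\le h$ for $t=0,\dots,a$, so
\[
\rho G_h(x)-G_h(z)\ge(a+1)(\rho-1)h=\frac{(a+1)h}{15}.
\]
Comparing the two estimates completes the proof.
\end{proof}

\end{document}
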